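# A short proof of Pushnitski's theorem on the scattering matrix and functions of self-adjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski proved that, as $\delta\to+0$, the eigenvalues of $\varphi((H-\lambda)/\delta)-\varphi((H_0-\lambda)/\delta)$ converge to the numbers $\pm\mu_m|s_n-1|$. Here $\mu_m$ are the singular values of the Hankel operator with symbol $\varphi$, and $s_n$ are the eigenvalues of the scattering matrix at energy $\lambda$. We give a short proof of the full theorem. It suffices to treat $\varphi(x)=(x-z)^{-1}$, and this case follows from the resolvent identity and dominated convergence. A variant of the argument removes the smoothness hypothesis.

## 1. The theorem

Let $H_0$ and $V$ be self-adjoint operators in a Hilbert space $\mathcal H$, with $H_0$ bounded below. Put $G=|V|^{1/2}$ and $V_0=\operatorname{sign}V$. The hypotheses are those of [1, Assumption 2.1].

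**(A)** For $\gamma<\inf\operatorname{spec}H_0$, the operator $G(H_0-\gamma)^{-1/2}$ is everywhere defined and compact. The operator $H=H_0+V$ is the form sum.

**(B)** $\Delta$ is a compact interval and $E$ is the spectral projection of $H_0$ for $\Delta$. A unitary operator $\mathcal F:\operatorname{Ran}E\to L^2(\Delta;\mathcal N)$ transforms $H_0$ into multiplication by the variable. Here $\dim\mathcal N=N\le\infty$.

**(C)** For $\psi\in\mathcal H$ one has $(\mathcal F(GE)^*\psi)(t)=Z(t)\psi$. The operators $Z(t):\mathcal H\to\mathcal N$ are compact and Hölder continuous in norm on $\Delta$.

For non-real $\zeta$, write $R(\zeta)=(H-\zeta)^{-1}$, $R_0(\zeta)=(H_0-\zeta)^{-1}$, and
$$
T(\zeta)=G\,(GR_0(\bar\zeta))^*,\qquad Y(\zeta)=V_0(I+T(\zeta)V_0)^{-1},
$$
the latter whenever the inverse exists. Thus $T(\zeta)$ is the compact operator formally equal to $GR_0(\zeta)G$. **All limits of operators below are in the operator norm.**

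We use two textbook facts from scattering theory. They are also taken as background in [1].

**(S1)** For $\lambda\in\operatorname{int}\Delta$, the limit $T(\lambda+i0)$ exists [4, Chapter 4]. Let $\Omega$ be the set of such $\lambda$ for which $I+T(\lambda+i0)V_0$ is injective, and hence invertible. For $\lambda\in\Omega$ it follows that $Y(\lambda+i\varepsilon)\to Y(\lambda+i0)$ as $\varepsilon\to+0$.

**(S2)** For $\lambda\in\Omega$, the scattering matrix of the pair $H_0,H$ is unitary in $\mathcal N$ and is given by [4, Chapter 7]
$$
S(\lambda)=I-2\pi i\,Z(\lambda)\,Y(\lambda+i0)\,Z(\lambda)^*. \tag{1}
$$

Fix $\lambda\in\Omega$ and put $S=S(\lambda)$. By (1), $S-I$ is compact. Let $\{s_n\}_{n=1}^N$ be the eigenvalues of $S$, counted with multiplicity.

Let $P_\pm$ be the orthogonal projections of $L^2(\mathbb R)$ onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. Let $C_0(\mathbb R)$ be the space of complex continuous functions vanishing at infinity. For $\varphi\in C_0(\mathbb R)$ and $\delta>0$, put
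$$
A_\delta(\varphi)=\varphi\Big(\frac{H-\lambda}{\delta}\Big)-\varphi\Big(\frac{H_0-\lambda}{\delta}\Big),\qquad H_\varphi=P_-\varphi P_+ .
$$
Both operators are compact, as the proof will also show. Let $\mu_m(\varphi)$, $m\ge1$, be the singular values of $H_\varphi$.

**Theorem 1** (Pushnitski [1, Theorem 2.3]). *Assume (A)–(C). Let $\lambda\in\Omega$ and let $\varphi\in C_0(\mathbb R)$ be real. Let $s>0$ differ from all the numbers $\mu_m(\varphi)|s_n-1|$. Then, for either sign, the number of eigenvalues of $\pm A_\delta(\varphi)$ in $(s,\infty)$, counted with multiplicity, tends as $\delta\to+0$ to*
$$
N_0(s)=\#\{(m,n):\ \mu_m(\varphi)\,|s_n-1|>s\}.
$$

## 2. Previous work and what is new

The link between $\varphi(H)-\varphi(H_0)$ and Hankel operators was found by Peller [5]. The only proof of Theorem 1 that I know of is the original one. It compares $A_\delta(\varphi)$ with a rescaling of the model operator
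$$
B(\varphi)=P_-\varphi P_+\otimes(S-I)+P_+\varphi P_-\otimes(S^*-I)
$$
in $L^2(\mathbb R)\otimes\mathcal N=L^2(\mathbb R;\mathcal N)$. The comparison has five parts:

1. localisation in energy, using the absence of an eigenvalue of $H$ at $\lambda$ [1, §4.2];
2. a singular integral representation for compactly supported $\varphi$, derived from Stone's formula [1, Lemma 4.1];
3. compactness of the commutators of $Z(\cdot)$ with vector-valued Hardy projections [1, Lemma 4.2];
4. use of this compactness to move the projections past $Z(\cdot)$ and freeze the coefficients [1, §4.6];
5. a variational argument for operators that are only approximately intertwined by a partial isometry [1, §3.2].

The later papers [2, 3] treat functions with jumps and smoothed step functions. They also proceed by localisation and comparison with operator-valued Hankel operators.

**The new proof needs none of these five parts.** We keep Pushnitski's model operator and make two changes.

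- We test on the functions $(x-z)^{-1}$ instead of compactly supported ones. Then $A_\delta$ and $B$ are each a product of three bounded operators, and the factors converge separately. This replaces parts 1–4.
- We rescale by an isometry defined on all of $\mathcal H$. It preserves non-zero eigenvalues exactly, so Weyl's inequality replaces part 5.

Checking a limit on resolvents and then applying the Stone–Weierstrass theorem is a classical device; see [6, Theorem VIII.20]. No result proved in [1–3] is used.

Section 3 contains the whole proof. Section 4 is not needed for it. There we obtain the same conclusion from a hypothesis at the single energy $\lambda$, an extension which appears to be new.

## 3. Proof of Theorem 1

Shift the energy so that $\lambda=0$. Extend all functions on $\Delta$, including $Z$, by zero to $\mathbb R$. Define
$$
J_\delta:\mathcal H\to L^2(\mathbb R;\mathcal N)\oplus\mathcal H,\qquad
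J_\delta f=\big(\sqrt\delta\,(\mathcal FEf)(\delta\,\cdot\,),\ (I-E)f\big).
$$
This is an isometry, since the two components have norms $\|Ef\|$ and $\|(I-E)f\|$. In Steps 1–3 we prove that, as $\delta\to+0$,
$$
J_\delta A_\delta(\varphi)J_\delta^*\ \longrightarrow\ B(\varphi)\oplus0\qquad\text{for every }\varphi\in C_0(\mathbb R). \tag{2}
$$

### Step 1. Reduction to resolvents

For $z\in i\mathbb R\setminus\{0\}$, put $r_z(x)=(x-z)^{-1}$. The closed linear span of these functions in $C_0(\mathbb R)$ is an algebra closed under conjugation, because
$$
\overline{r_z}=r_{\bar z},\qquad r_zr_w=\frac{r_z-r_w}{z-w}\quad(z\ne w),\qquad r_z^2=\lim_{w\to z}r_zr_w .
$$
The function $r_i$ separates points and has no zeros. By the Stone–Weierstrass theorem, the span is dense in $C_0(\mathbb R)$.

Both sides of (2) are linear in $\varphi$ and have norm at most $4\|\varphi\|_\infty$. Replacing $\varphi$ by $\bar\varphi$ replaces each side by its adjoint. It therefore suffices to prove (2) for $\varphi=r_z$ with $z=iy$, $y>0$. Fix such a $z$.

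### Step 2. Both sides factorise

For $w\in i\mathbb R\setminus\{0\}$, define $L_\delta(w):\mathcal H\to\mathcal H$ and $L(w):\mathcal H\to L^2(\mathbb R;\mathcal N)$ by
$$
L_\delta(w)=\sqrt\delta\,\big(GR_0(\delta\bar w)\big)^*,\qquad L(w)\psi=r_w\otimes Z(0)\psi .
$$

The resolvent identity for the form sum reads
$$
R(\zeta)-R_0(\zeta)=-(GR_0(\bar\zeta))^*\,V_0\,GR(\zeta). \tag{3}
$$
Applying $G$ gives $(I+T(\zeta)V_0)GR(\zeta)=GR_0(\zeta)$. Hence $V_0GR(\zeta)=Y(\zeta)GR_0(\zeta)$ whenever $Y(\zeta)$ is defined. Since $A_\delta(r_z)=\delta\,(R(\delta z)-R_0(\delta z))$, for small $\delta$ we obtain
$$
A_\delta(r_z)=-L_\delta(z)\,Y(\delta z)\,L_\delta(\bar z)^*. \tag{4}
$$

Now consider the model. The function $r_z$ is bounded and analytic in the lower half-plane, so $P_+r_zP_-=0$. Let $f\in L^2(\mathbb R)$ and $g=P_+f$. Then $r_zg$ is the sum of $(g-g(z))r_z\in H^2_+$ and $g(z)r_z\in H^2_-$. By Cauchy's formula,
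$$
P_-r_zP_+f=g(z)\,r_z=\frac{r_z}{2\pi i}\int_{\mathbb R}\frac{f(x)}{x-z}\,dx=\frac1{2\pi i}\langle f,r_{\bar z}\rangle\,r_z .
$$
Tensoring this rank one operator with $S-I=-2\pi i\,Z(0)Y(+i0)Z(0)^*$ gives
$$
B(r_z)=-L(z)\,Y(+i0)\,L(\bar z)^*. \tag{5}
$$

### Step 3. The factors converge

By (S1), $Y(\delta z)\to Y(+i0)$. In view of (4) and (5), it remains to show that
$$
J_\delta L_\delta(w)\to\big(L(w),\,0\big)\qquad\text{for }w=z,\ \bar z. \tag{6}
$$

We have $EL_\delta(w)=\sqrt\delta\,R_0(\delta w)(GE)^*$. By (B) and (C), the first component of $J_\delta L_\delta(w)\psi$ is therefore the function
$$
x\mapsto\frac{\delta\,Z(\delta x)\psi}{\delta x-\delta w}=\frac{Z(\delta x)\psi}{x-w}.
$$
For $\|\psi\|\le1$, its squared distance from $L(w)\psi$ is at most
$$
\int_{\mathbb R}\frac{\|Z(\delta x)-Z(0)\|^2}{|x-w|^2}\,dx .
$$
This tends to $0$ by dominated convergence, because $Z$ is bounded and is continuous at $0$.

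Since $w$ is imaginary, $|t-\delta\bar w|\ge|t|$ for real $t$. So the second component of $J_\delta L_\delta(w)$ has norm
$$
\sqrt\delta\,\|GR_0(\delta\bar w)(I-E)\|\le\sqrt\delta\,\|GR_0(i)\|\,\sup_{t\in\mathbb R\setminus\Delta}\frac{|t-i|}{|t|}.
$$
The supremum is finite because $0\in\operatorname{int}\Delta$, so this also tends to $0$. This proves (6), and hence (2).

### Step 4. Eigenvalues

For $\varphi=r_w$, the operator $A_\delta(\varphi)$ is compact by (3), and $H_\varphi$ has rank at most one by Step 2. By density, both are compact for every $\varphi\in C_0(\mathbb R)$.

Let $\varphi$ be real and put $X=H_\varphi\otimes(S-I)$. With respect to the decomposition $(H^2_+\otimes\mathcal N)\oplus(H^2_-\otimes\mathcal N)$,
$$
B(\varphi)=\begin{pmatrix}0&X^*\\ X&0\end{pmatrix}.
$$
Thus the non-zero eigenvalues of $B(\varphi)$ are the non-zero numbers $\pm\nu_k$, where $\nu_1\ge\nu_2\ge\cdots$ are the singular values of $X$. Since $X^*X=H_\varphi^*H_\varphi\otimes|S-I|^2$ and $S$ is unitary, the non-zero $\nu_k$ are exactly the non-zero products $\mu_m(\varphi)|s_n-1|$, with multiplicity.

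For a compact self-adjoint operator $A$, let $e_k(A)$ be its $k$-th largest positive eigenvalue, or $0$ if there are fewer than $k$. Weyl's inequality says that $|e_k(A)-e_k(A')|\le\|A-A'\|$. Also, $e_k(JAJ^*)=e_k(A)$ for any isometry $J$. Hence (2) gives
$$
\sup_{k\ge1}\big|e_k(\pm A_\delta(\varphi))-\nu_k\big|\to0. \tag{7}
$$
Since $\nu_k\to0$, the number $s$ lies at a positive distance from the set $\{\nu_k\}$. So for small $\delta$ we have $e_k(\pm A_\delta(\varphi))>s$ if and only if $\nu_k>s$. There are exactly $N_0(s)$ such indices $k$. ∎

## 4. Complement: removing the smoothness hypothesis

Apart from the background facts (S1) and (S2), hypotheses (B) and (C) served only to produce isometries satisfying (6). Such isometries exist as soon as $T(\lambda+i0)$ does.

**Theorem 2.** *Assume (A). Suppose that at some $\lambda\in\mathbb R$ the limit $T_+=\lim_{\varepsilon\to+0}T(\lambda+i\varepsilon)$ exists and $I+T_+V_0$ is invertible. Let $Z(\lambda)$ be any bounded operator from $\mathcal H$ to a Hilbert space $\mathcal N$ such that*
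$$
2\pi i\,Z(\lambda)^*Z(\lambda)=T_+-T_+^*, \tag{8}
$$
*and define $S$ by (1). Then (7) holds for every real $\varphi\in C_0(\mathbb R)$, where $\nu_k$ are the singular values of $H_\varphi\otimes(S-I)$.*

*Proof.* Take $\lambda=0$. By (8), $Z(0)$ is compact, and hence so is $S-I$. By Step 1 and Weyl's inequality, we may assume that $\varphi$ is a linear combination of the $r_z$ with $z$ in a finite set $\Lambda=\bar\Lambda\subset i\mathbb R\setminus\{0\}$. Formulas (4) and (5) remain valid. It is therefore enough to find isometries $J_\delta$ satisfying (6) for all $w\in\Lambda$.

Let $z,w\in i\mathbb R\setminus\{0\}$ with $z\ne\bar w$. The first resolvent identity, the relation $T(\bar\zeta)=T(\zeta)^*$ and (8) give
$$
L_\delta(w)^*L_\delta(z)=\frac{T(\delta z)-T(\delta\bar w)}{z-\bar w}
\ \longrightarrow\ \pi i\,\frac{\operatorname{sign}\operatorname{Im}z+\operatorname{sign}\operatorname{Im}w}{z-\bar w}\,Z(0)^*Z(0).
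$$
By residues, the scalar factor on the right equals $\langle r_z,r_w\rangle$. Thus
$$
L_\delta(w)^*L_\delta(z)\to L(w)^*L(z). \tag{9}
$$
Taking $w=z$ shows that $\|L_\delta(z)\|$ stays bounded as $\delta\to+0$. Moreover, for $z'\in i\mathbb R\setminus\{0\}$,
$$
\|L_\delta(z')-L_\delta(z)\|=\|\delta(z'-z)R_0(\delta z')L_\delta(z)\|\le\frac{|z'-z|}{|z'|}\,\|L_\delta(z)\| .
$$
By this equicontinuity, (9) also holds for $z=\bar w$.

Form the row operators $K_\delta=(L_\delta(z))_{z\in\Lambda}$ and $K=(L(z))_{z\in\Lambda}$, both defined on $\bigoplus_{z\in\Lambda}\mathcal H$. By (9), $K_\delta^*K_\delta\to K^*K$, and so $|K_\delta|\to|K|$. Take polar decompositions $K_\delta=U_\delta|K_\delta|$ and $K=U|K|$. The contraction $C_\delta=UU_\delta^*$ satisfies
$$
C_\delta K_\delta=U|K_\delta|\to K .
$$
Complete it in the usual way to an isometry $J_\delta=(C_\delta,D_\delta)$, where $D_\delta=(I-C_\delta^*C_\delta)^{1/2}$. Then
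$$
\|D_\delta K_\delta\|^2=\|K_\delta^*K_\delta-(C_\delta K_\delta)^*C_\delta K_\delta\|\to0 .
$$
Hence $J_\delta K_\delta\to(K,0)$, which is (6) for all $w\in\Lambda$. ∎

For example, let $V$ be trace class. Then $T_+$ exists and $I+T_+V_0$ is invertible for almost every $\lambda$. The scattering matrix is unitary and is given almost everywhere by (1), with $Z(\lambda)$ satisfying (8); see [4, Chapters 6 and 7]. So the conclusion of Theorem 1 holds at almost every energy at which the scattering matrix is defined, with no smoothness assumption. This is the setting of the Birman–Kreĭn formula, which motivated [1].
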